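\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Equivalence of Green functions]{A short proof of the equivalence of Green functions below the generalized principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a symmetric subcritical elliptic operator with a quasimetric Green function, and let $W\gneqq 0$ be a $G$-semibounded perturbation of $P$. Ganguly and Pinchover showed that the Green functions of $P$ and $P-tW$ are equivalent exactly when $t$ lies below the generalized principal eigenvalue. Their proof rests on an exponential estimate of Frazier, Nazarov and Verbitsky. We give a short self-contained proof, in which that estimate is replaced by a bound for a product of $2\times 2$ matrices.

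\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35J08; Secondary 35B09, 31C35, 47G10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_int}

Consider a noncompact, connected, smooth Riemannian manifold $M$ of dimension $N$, equipped with a measure $\mathrm{d}m=m(x)\,\mathrm{d}x$, where $m>0$ and $1/m$ are measurable and locally bounded. We study symmetric elliptic operators on $L^2(M,\mathrm{d}m)$ of the form
\begin{equation}\label{operator}
Pu:=-\operatorname{div}\left(A\nabla u+ub\right)+b\cdot\nabla u+cu .
\end{equation}
Here $-\operatorname{div}$ is the formal adjoint of $\nabla$ relative to $\mathrm{d}m$. The real coefficients are as in \cite{GP}: $A$ is measurable, symmetric, locally bounded and locally uniformly elliptic, while $b\in L^p_\loc$ and $c\in L^{p/2}_\loc$ with $p>N$. Solutions and supersolutions are weak ones, of class $W^{1,2}_\loc(M)$.

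Given a potential $0\lneqq W\in L^q_\loc(M)$ with $q>N/2$, the associated {\em generalized principal eigenvalue} is
$$
\lambda_0:=\sup\{t\in\R \mid (P-tW)u=0 \text{ has a positive solution in } M\}.
$$
(When $N=1$, it is understood that $c$ and $W$ are locally integrable.)

A basic question of criticality theory is to decide for which $t$ the positive minimal Green functions of $P$ and $P-tW$ are comparable; see \cite{Han,Mur,P88,P89,P90,P99} and the survey \cite{P07}. For quasimetric Green functions and $G$-semibounded potentials, Ganguly and Pinchover \cite[Theorem~4.3]{GP} proved that this happens if and only if $t<\lambda_0$. The aim of this paper is a simpler proof of their theorem, under the same hypotheses.

The paper is organized as follows. Section~\ref{sec-pre} lists the classical facts about Green functions that we take for granted. Section~\ref{sec-AO} describes the problem, the earlier proof and the new argument. The theorem is stated and proved in Section~\ref{sec-max}.

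\section{Preliminaries}\label{sec-pre}

For positive functions, $f_1\asymp f_2$ means that $C^{-1}f_2\leq f_1\leq Cf_2$ for some constant $C>0$. The indicator function of a set $B$ is denoted by $\chi_B$.

An operator $Q$ of the form \eqref{operator} is {\em subcritical} in $M$ if it has a positive minimal Green function $G_Q^M$. This function is the increasing limit of the Dirichlet Green functions along an exhaustion of $M$. We shall use only the following standard facts (see \cite{P88,P07}).

\begin{itemize}
\item[(F1)] $G_Q^M$ is symmetric and positive, and it is finite and continuous off the diagonal. On the diagonal it equals $+\infty$ if $N\geq2$, and it is finite and continuous if $N=1$.

\item[(F2)] Let $0\leq f\in L^q_\loc(M)$ and $u:=\int_M G_Q^M(\cdot,y)f(y)\dm(y)$. Every nonnegative solution $w$ of $Qw=f$ in $M$ satisfies $w\geq u$. If $u$ is locally bounded, as it is for $f\in C_c(M)$, then $u$ is a continuous solution of $Qu=f$.

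\item[(F3)] For $t<\lambda_0$, the operator $P-tW$ is subcritical and admits a positive solution. For $t>\lambda_0$, it admits no positive supersolution, and in particular it is not subcritical.
\end{itemize}

From now on $P$ is subcritical, and $\mathrm{d}\mu:=W\dm$. The measure $\mu$ is finite on compact sets and has no atoms. Whenever $P-tW$ is subcritical, we put $G_t:=G^M_{P-tW}$ and
$$
\cG_tf(x):=\int_M G_t(x,z)f(z)\dm(z),\qquad T_tf:=\cG_t(Wf).
$$
The iterated kernels are $G_t^{(j)}(\cdot,y):=T_t^{\,j}\,G_t(\cdot,y)$ for $j\geq0$. By Tonelli's theorem, $G_t^{(j)}$ is the kernel of $T_t^{\,j+1}$ with respect to $\mu$. For $t=0$ we drop the subscript and write $G$, $G^{(j)}$ and $T$. All operator norms are taken in $L^2(M,\mu)$. Finally, let
$$
S_+:=\{t\in\R\mid P-tW \text{ is subcritical}\},\qquad
E_+:=\{t\in S_+\mid G_t\asymp G\}.
$$
By (F1), in order to prove that $G_t\asymp G$ on $M\times M$, it is enough to prove the two inequalities almost everywhere.

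\begin{definition}[\cite{Mur}]
The potential $W$ is a {\em $G$-bounded perturbation} of $P$ if there is a constant $C_0$ with
\begin{equation}\label{bounded}
G^{(1)}(x,y)=\int_M G(x,z)G(z,y)\dmu(z)\leq C_0\,G(x,y)\qquad\forall x\neq y .
\end{equation}
It is {\em $G$-semibounded} if there are a point $x_0\in M$ and a constant $C_1$ with
\begin{equation}\label{semibounded}
G^{(1)}(x_0,y)\leq C_1\,G(x_0,y)\qquad \forall y\neq x_0 .
\end{equation}
\end{definition}

\section{Aims and objectives}\label{sec-AO}

\subsection{Maximal interval of equivalence}
The following question goes back to \cite[Conjecture~3.7]{P90}.

\begin{problem}\label{pb}
For a $G$-bounded perturbation $W\gneqq0$, does $E_+$ coincide with $S_+\setminus\{\lambda_0\}$?
\end{problem}

Some further assumption is needed, as \cite[Example~8.6]{P99} shows. Under a generalized triangle property of $G$, necessary and sufficient conditions for the comparability of perturbed Green functions were given by Hansen \cite{Han}. The affirmative answer for quasimetric $G$ is due to Ganguly and Pinchover \cite{GP}.

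The difficulty is to bound $G_\lambda$ by a multiple of $G$ when $\lambda$ is close to $\lambda_0$. In \cite{GP} this is obtained from the estimate
\begin{equation}\label{FNV}
\sum_{j\geq0}\lambda^jG^{(j)}\leq G\exp\big(C\lambda\,G^{(1)}/G\big)\qquad\text{if }\lambda\|T\|<1,
\end{equation}
of Frazier, Nazarov and Verbitsky \cite[Theorem~1.1]{FNV}. The proof of \eqref{FNV} first replaces $1/G$ by a power of a metric and establishes an inverse Ptolemy inequality. It then cuts each chain of points occurring in $G^{(j)}$ at suitably selected indices, and sums over all possible selections.

\subsection{The present approach}
We need none of these steps. Fix two poles $x,y$, and consider the superlevel sets of $G(x,\cdot)/G(\cdot,y)$ along a geometric sequence of levels. We attach two numbers to each of these sets: an $L^2$ norm of the Neumann series inside the set, and a weighted integral of it outside. From one level to the next, this pair is controlled by a matrix
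$$
\begin{pmatrix}1&a_k\\ a_k&1/2\end{pmatrix},
$$
and $G$-boundedness gives a uniform bound for $\sum a_k^2$. Hence the product of these matrices is bounded. The entry $1/2$ is obtained by working with a fixed power of $\lambda T$, and this is what makes metrization unnecessary.

The Ptolemy inequality, and the idea of sorting points by the ratio $G(x,\cdot)/G(\cdot,y)$, are taken from \cite{FNV}. The conclusion of Proposition~\ref{prop-key} is contained in \cite[Theorem~3.2]{FNV}; the contribution here is its proof. The remaining steps are known, and we include their short proofs with references to their sources.

\section{Maximal interval of equivalence of Green functions}\label{sec-max}

\begin{definition}
The Green function $G$ is a {\em quasimetric kernel} if, for some $C>0$, the function $d:=1/G$ satisfies $d(x,y)\leq C\big(d(x,z)+d(z,y)\big)$ for all $x,y,z\in M$.
\end{definition}

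In this case, with $\kappa:=\max\{2,2C\}$, we have
\begin{equation}\label{triangle}
\min\{G(x,z),G(z,y)\}\leq\kappa\,G(x,y)\qquad\forall x,y,z\in M .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.3]{GP}}]\label{main-thm}
Suppose that the operator \eqref{operator} is subcritical in $M$, and that $G^M_P$ is a quasimetric kernel. If $0\lneqq W\in L^q_\loc(M)$, $q>N/2$, is a $G$-semibounded perturbation of $P$, then
$$
G^M_{P-tW}\asymp G^M_P\quad\text{on } M\times M\qquad\text{for every } t<\lambda_0 .
$$
Furthermore, $E_+=S_+\setminus\{\lambda_0\}=(-\infty,\lambda_0)$.
\end{theorem}

The hypotheses of the theorem are in force for the rest of the paper. We begin with two elementary lemmas. For the first one, compare \cite[Lemma~2.2]{FNV} and \cite[Lemma~7.1]{P99}.

\begin{lemma}\label{lem-ptolemy}
For distinct points $x_1,\dots,x_4\in M$, the numbers $G_{ij}:=G(x_i,x_j)$ satisfy the Ptolemy inequality
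\begin{equation}\label{ptolemy}
\min\{G_{12}G_{34},\,G_{23}G_{41}\}\leq\kappa^2\,G_{13}G_{24}.
\end{equation}
Moreover, \eqref{bounded} holds with $C_0:=2\kappa^2C_1$.
\end{lemma}

\begin{proof}
Cyclic permutations of the points leave \eqref{ptolemy} unchanged, so we may assume that $G_{12}$ is the largest of $G_{12},G_{23},G_{34},G_{41}$. Then \eqref{triangle} gives $G_{23}\leq\kappa G_{13}$ and $G_{41}\leq\kappa G_{24}$. Multiplying, we get \eqref{ptolemy}.

If $x$ or $y$ equals $x_0$, then \eqref{bounded} follows from \eqref{semibounded} by symmetry. Otherwise, \eqref{ptolemy} for the points $(x,z,y,x_0)$ shows that for $z\notin\{x,y,x_0\}$,
$$
\frac{G(x,z)G(z,y)}{G(x,y)}\leq\kappa^2\left(\frac{G(x_0,z)G(z,y)}{G(x_0,y)}+\frac{G(x_0,z)G(z,x)}{G(x_0,x)}\right).
$$
Integrate with respect to $\mathrm{d}\mu(z)$ and use \eqref{semibounded}.
\end{proof}

The second lemma consists of the Neumann expansion (cf.\ \cite[Lemma~3.1]{P99}) and Schur's test.

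\begin{lemma}\label{lem-neumann}
If $s<t<\lambda_0$, then
\begin{equation}\label{neumann}
G_t=\sum_{j\geq0}(t-s)^j\,G_s^{(j)}\qquad\text{a.e. in } M\times M .
\end{equation}
If $0<t<\lambda_0$, then $\|T\|\leq1/t$.
\end{lemma}

\begin{proof}
Put $r:=t-s$, take $0\leq f\in C_c(M)$, and let $u:=\cG_tf$. Since $(P-sW)u=f+rWu$, we have $u\geq\cG_sf+rT_su$ by (F2). Iteration gives
$$
u\geq\tilde u:=\sum_{j\geq0}r^j\,T_s^{\,j}\cG_sf .
$$
Thus $\tilde u$ is locally bounded, and $\tilde u=\cG_s(f+rW\tilde u)$. By (F2), it solves $(P-tW)\tilde u=f$, and therefore $\tilde u\geq u$. So $\tilde u=u$ for every such $f$, which proves \eqref{neumann}.

Next, let $0<t<\lambda_0$, and let $\varphi>0$ solve $P\varphi=tW\varphi$. Then $T\varphi\leq\varphi/t$ by (F2). For $f\geq0$, the Cauchy--Schwarz inequality gives $(Tf)^2\leq t^{-1}\varphi\,T(f^2/\varphi)$. Using the symmetry of $G$, we obtain
$$
\int_M(Tf)^2\dmu\leq\frac1t\int_M\frac{f^2}{\varphi}\,T\varphi\dmu\leq\frac1{t^2}\int_Mf^2\dmu. \qedhere
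$$
\end{proof}

We come to the main step.

\begin{proposition}\label{prop-key}
If $\lambda>0$ and $\lambda\|T\|<1$, then there is a constant $C$ such that
$$
\sum_{j\geq0}\lambda^jG^{(j)}(x,y)\leq C\,G(x,y)\qquad\forall x\neq y .
$$
\end{proposition}

\begin{proof}
{\em Step 1: passing to a power.} Choose $n\geq1$ such that $R:=(\lambda T)^n$ satisfies
$$
\|R\|\leq\frac1{2\kappa}.
$$
Iterating \eqref{bounded} gives $G^{(j)}\leq C_0^jG$ off the diagonal. Hence the kernel of $R$ is at most $LG$ there, where $L:=\max\{\kappa,\lambda^nC_0^{n-1}\}$.

Fix $x\neq y$, and write
$$
g:=G(x,\cdot),\qquad h:=G(\cdot,y),\qquad\gamma:=G(x,y).
$$
We have
$$
\sum_{j\geq0}\lambda^jG^{(j)}(x,y)=\sum_{j\geq0}R^j\Big(\sum_{i=0}^{n-1}(\lambda T)^ih\Big)(x)
\leq\Big(\sum_{i=0}^{n-1}(\lambda C_0)^i\Big)\sum_{j\geq0}R^jh(x).
$$
For a compact set $D\subset M\setminus\{x,y\}$, put $R_Df:=R(\chi_Df)$ and define pointwise
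$$
v:=\sum_{j\geq0}R_D^{\,j}h,\qquad\text{so that}\qquad v=h+R(\chi_Dv).
$$
On $D$, the functions $g$ and $h$ lie between two positive constants. As $\mu(D)<\infty$ and $\|R\|<1$, it follows that $v\in L^2(D,\mu)$. By monotone convergence as $D$ exhausts $M\setminus\{x,y\}$, it suffices to bound $v(x)/\gamma$ independently of $x$, $y$ and $D$.

\medskip

{\em Step 2: two inequalities.} For $k\in\Z$, let $B_k:=\{z\in D\mid g(z)>\kappa^{2k}h(z)\}$, and set
$$
X_k:=1+\frac L\gamma\int_{D\setminus B_k}gv\dmu,\qquad
Y_k:=\frac{\kappa^k}{\sqrt\gamma}\,\|v\|_{L^2(B_k,\mu)},
$$
$$
a_k:=L\kappa^2\,\frac{\kappa^k}{\sqrt\gamma}\,\|h\|_{L^2(B_k,\mu)} .
$$
These numbers are finite, and the sets $B_k$ decrease with $k$. On $B_k\setminus B_{k+1}$ we have $g\leq\kappa^{2k+2}h$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{rec1}
X_{k+1}\leq X_k+\frac{L\kappa^{2k+2}}{\gamma}\int_{B_k}hv\dmu\leq X_k+a_kY_k .
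\end{equation}

Now let $z\in B_{k+1}$ and $w\in D\setminus B_k$. Inequality \eqref{ptolemy} for the points $(x,y,w,z)$ reads
$$
\min\{\gamma\,G(z,w),\;g(z)h(w)\}\leq\kappa^2g(w)h(z).
$$
By the definition of the level sets, $g(z)h(w)>\kappa^2g(w)h(z)$. Consequently $\gamma\,G(z,w)\leq\kappa^2g(w)h(z)$, and so $R(\chi_{D\setminus B_k}v)\leq\kappa^2(X_k-1)h$ on $B_{k+1}$. The equation for $v$ now yields
$$
v\leq\kappa^2X_k\,h+R(\chi_{B_k}v)\qquad\text{on } B_{k+1}.
$$
Take norms in $L^2(B_{k+1},\mu)$ and multiply by $\kappa^{k+1}/\sqrt\gamma$. Since $B_{k+1}\subset B_k$, $\kappa\leq L$ and $\kappa\|R\|\leq1/2$, we get
\begin{equation}\label{rec2}
Y_{k+1}\leq a_kX_k+\tfrac12Y_k .
\end{equation}

\medskip

{\em Step 3: multiplying the matrices.} The Euclidean operator norm of the symmetric matrix $\left(\begin{smallmatrix}1&a\\a&1/2\end{smallmatrix}\right)$ is its larger eigenvalue $\nu\geq1$. From $(\nu-1)(\nu-\frac12)=a^2$ we see that $\nu\leq1+2a^2$. Thus, by \eqref{rec1} and \eqref{rec2}, the length $Z_k:=(X_k^2+Y_k^2)^{1/2}$ satisfies
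\begin{equation}\label{length}
Z_{k+1}\leq(1+2a_k^2)\,Z_k .
\end{equation}
Summing a geometric series and using \eqref{bounded}, we find
\begin{equation}\label{sum}
\sum_{k\in\Z}a_k^2=\frac{L^2\kappa^4}{\gamma}\int_Dh^2\!\!\sum_{k:\ \kappa^{2k}<g/h}\!\!\kappa^{2k}\dmu
\leq\frac{2L^2\kappa^4}{\gamma}\int_Dgh\dmu\leq2L^2\kappa^4C_0 .
\end{equation}

For all sufficiently negative $k$ we have $B_k=D$, and hence $Z_k\to1$ as $k\to-\infty$. For all large $k$ we have $B_k=\emptyset$, and then
$$
v(x)=\gamma+R(\chi_Dv)(x)\leq\gamma+L\int_Dgv\dmu=\gamma X_k\leq\gamma Z_k .
$$
Therefore, \eqref{length} and \eqref{sum} give
$$
\frac{v(x)}{\gamma}\leq\prod_{k\in\Z}(1+2a_k^2)\leq\exp\big(4L^2\kappa^4C_0\big),
$$
and the right-hand side does not depend on $x$, $y$ or $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We first show that every $t\in E_+$ satisfies $t<\lambda_0$. Take $0\lneqq f\in C_c(M)$, and put $u:=\cG_tf$ and $w:=T_tu>0$. Since $G_t\asymp G$, inequality \eqref{bounded} and Tonelli's theorem give $w\leq Cu$ for some $C>0$. By (F2),
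$$
(P-tW)w=Wu\geq C^{-1}Ww .
$$
Hence $t+C^{-1}\leq\lambda_0$ by (F3). In particular $\lambda_0>0$, because $0\in E_+$.

Next, let $0<\lambda<\lambda_0$. Lemma~\ref{lem-neumann}, applied with some $t\in(\lambda,\lambda_0)$, shows that $\lambda\|T\|<1$. By \eqref{neumann} with $s=0$ and Proposition~\ref{prop-key},
\begin{equation}\label{positive}
G\leq G_\lambda\leq C\,G .
\end{equation}
So $\lambda\in E_+$.

For negative parameters we use logarithmic convexity, an idea from \cite[Theorem~3.4 and Corollary~3.6]{P90}. Let $\tau>0$, and fix $\lambda\in(0,\lambda_0)$. By \eqref{neumann}, for almost every $(x,y)$ the power series
$$
\Phi(r):=\sum_{j\geq0}r^j\,G^{(j)}_{-2\tau}(x,y)
$$
takes the values $G_{-\tau}(x,y)$, $G(x,y)$ and $G_\lambda(x,y)$ at $r=\tau$, $2\tau$ and $2\tau+\lambda$, respectively. Its coefficients are nonnegative. Choose $\alpha\in(0,1)$ with $2\tau=\tau^\alpha(2\tau+\lambda)^{1-\alpha}$. The monotonicity of $\Phi$, H\"older's inequality and \eqref{positive} give
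$$
G_{-\tau}\leq G\leq G_{-\tau}^{\,\alpha}\,G_\lambda^{1-\alpha}\leq G_{-\tau}^{\,\alpha}\,(CG)^{1-\alpha}\qquad\text{a.e.}
$$
It follows that $G_{-\tau}\leq G\leq C^{(1-\alpha)/\alpha}G_{-\tau}$, so $-\tau\in E_+$.

We have shown that $E_+=(-\infty,\lambda_0)$. By (F3), this interval is $S_+\setminus\{\lambda_0\}$.
\end{proof}

\begin{remark}
The quasimetric hypothesis was used only through \eqref{ptolemy}. This inequality is unchanged when $G(x,y)$ is divided by $\phi(x)\phi(y)$ for a positive function $\phi$. Hence the same proof gives Theorem~\ref{main-thm} for Green functions that are {\em quasimetrically modifiable} in the sense of \cite{FNV}, that is, for which $G(x,y)/(\phi(x)\phi(y))$ is a quasimetric kernel for some $\phi$.
\end{remark}

\begin{remark}
Estimate \eqref{FNV} is sharper than Proposition~\ref{prop-key}, and it does not require $G$-boundedness. We have not reproved it, since Theorem~\ref{main-thm} does not need it.
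\end{remark}

\end{document}
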